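\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\inv{^{-1}}
\newcommand\ol[1]{\overline{#1}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\gs{\mathfrak g}
\newcommand\bG{\mathbf G}
\newcommand\bB{\mathbf B}
\newcommand\bT{\mathbf T}
\newcommand\bU{\mathbf U}
\newcommand\bQ{\mathbf Q}
\newcommand\bL{\mathbf L}
\newcommand\bV{\mathbf V}
\newcommand\bM{\mathbf M}

\begin{document}
\title[Indicators and the Coxeter number]{Integrality of Higher Frobenius-Schur Indicators for Doubles of Finite Groups of Lie Type}
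\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 20C33, 11L05, 18M20}
\keywords{Drinfeld double, Frobenius-Schur indicator, FSZ group, Kloosterman sum}

\begin{abstract}
The higher Frobenius-Schur indicators of a finite group are integers, but those of its Drinfeld double need not be. Among simple groups, the failure has been observed for a few individual groups and for one family of symplectic groups.

We determine exactly when it occurs at the defining prime for all finite simple groups of Lie type in characteristic $p\geq5$: the $p$-th indicators of the double are all integers if and only if $p$ is at least the Coxeter number. The proof rests on a formula expressing a linear combination of indicators as the squared absolute value of a generalized Kloosterman sum, and on a $p$-adic study of these sums that is valid over every finite field of characteristic $p$.
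\end{abstract}
\maketitle

\section{Introduction}

The Drinfeld double $D(H)$ of a finite group $H$ is a semisimple Hopf algebra whose module category is the center of the category of $H$-graded vector spaces. It is the basic example of a group-theoretical modular category. Its simple modules correspond to pairs $(g,\chi)$, where $g$ represents a conjugacy class of $H$ and $\chi$ is an irreducible character of the centralizer $C_H(g)$.

Higher Frobenius-Schur indicators were defined for modules over semisimple Hopf algebras by Linchenko and Montgomery \cite{LM}, and for objects of pivotal categories by Ng and Schauenburg \cite{NS}. Kashina, Sommerh\"auser and Zhu \cite{KSZ} gave a formula for the indicators of $D(H)$, which Schauenburg \cite{Sch15} extended to twisted doubles and to all group-theoretical categories. These formulas make it possible to study the arithmetic of indicators. The $m$-th indicator is a sum of $m$-th roots of unity. For modules over a group it is always an integer, and it was asked in \cite{KSZ} whether the same holds for doubles.

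Iovanov, Mason and Montgomery \cite{IMM} call $H$ an \emph{FSZ group} if all indicators of $D(H)$ are integers. They proved that many groups are FSZ, among them the alternating groups and the groups $\mathrm{PSL}_2(q)$, and found groups of order $5^6$ that are not. This left the problem of deciding which simple groups are FSZ. Schauenburg \cite{Sch16} gave a criterion in terms of characters of centralizers, and used it to show by computer that $G_2(5)$ and the Harada-Norton group are not FSZ. Keilberg \cite{Kei1} settled the sporadic groups and added $\mathrm{PSp}_6(5)$ to the list. He then obtained an infinite family \cite{Kei2}: the groups $\mathrm{PSp}_{p^j+1}(q)$, for $p\equiv1\pmod4$ and $q$ an odd power of $p$. To our knowledge these are the only simple groups that have been shown not to be FSZ.

The main result of this paper, Theorem \ref{thm:main}, shows that the failure is the rule, and identifies the threshold at which it sets in. Let $S$ be a finite simple group of Lie type, twisted or not, in characteristic $p\geq5$, and let $h$ be the Coxeter number of its root system. \emph{Then the $p$-th indicators of $D(S)$ are all integers if and only if $p\geq h$. If $p\geq h$, then no indicator of any degree is ramified at $p$.} Thus $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ are not FSZ for $n>p$, and $E_8(q)$ is not FSZ for $5\leq p\leq29$. There is no restriction on $q$, and no computer calculation is involved. We do not obtain a full classification of the simple FSZ groups: characteristics $2$ and $3$, and ramification at primes other than the defining one, remain open.

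The proof applies the criterion of \cite{Sch16} to a long root element $z$. When $h=p+1$, the $p$-th roots of $z$ are regular unipotent elements, and a generic character of a Sylow $p$-subgroup induces \emph{irreducibly} to the centralizer of $z$. The induced character, summed over the $p$-th roots of $z$, is a multiple of a Kloosterman sum whose exponents are the coefficients of the highest root. The induction is modelled on Gelfand-Graev representations, and our irreducibility argument is a finite version of the stability argument of Reeder and Yu \cite{RY}; related Kloosterman sums occur in \cite{HNY}. One then has to show that the absolute value of the sum changes when its argument is multiplied by suitable elements of $\F_p^\times$. We do this with Stickelberger's congruence, which works for small fields as well as for large ones. Groups with $h>p+1$ are reduced to this case through centralizers, apart from three cases in types $E_7$ and $E_8$. There the Borel subgroup is replaced by a distinguished parabolic subgroup.

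The paper is organized as follows. In Section \ref{sec:prelim} we recall the indicator formula, prove some inheritance properties, and fix notation for groups of Lie type. In Section \ref{sec:induced} we describe the $p$-th power map and construct the irreducible characters we need. Section \ref{sec:formula} contains the formula in terms of Kloosterman sums, whose absolute values are studied in Section \ref{sec:abs}. The main theorem is proved in Section \ref{sec:simple}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\geq5$ is a prime. Characters are complex. For a finite group $H$, we write $O^{p'}(H)$ for the subgroup generated by the $p$-elements.

\subsection{Indicators of Drinfeld doubles}

For $g,z\in H$ and $m\geq1$ put
\[
N_m^H(g,z)=\#\{x\in H\mid x^m=(gx)^m=z\}.
\]
This number vanishes unless $g$ commutes with $z$, and it is a class function of $z\in C_H(g)$. By \cite{KSZ}, or by \cite[Thm.~6.1]{Sch15} with trivial cocycle, the $m$-th indicator of the simple $D(H)$-module given by $(g,\chi)$ is
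\begin{equation}\label{eq:ind}
\nu_m(g,\chi)=\frac1{|C_H(g)|}\sum_{z\in C_H(g)}N_m^H(g,z)\chi(z).
\end{equation}
It lies in $\Z[e^{2\pi i/m}]$ \cite{KSZ}. Character orthogonality inverts \eqref{eq:ind}:
\begin{equation}\label{eq:inv}
N_m^H(g,z)=\sum_\chi\nu_m(g,\chi)\ol{\chi(z)}.
\end{equation}
For $a$ prime to $|H|$, let $\sigma_a$ be the Galois automorphism raising $|H|$-th roots of unity to the power $a$. Since $\sigma_a(\chi(z))=\chi(z^a)$, these formulas give the following fact from \cite{IMM}.

\begin{Lem}\label{lem:galois}
The automorphism $\sigma_a$ fixes all $m$-th indicators of $D(H)$ if and only if $N_m^H(g,z)=N_m^H(g,z^a)$ for all $g,z\in H$.\qed
\end{Lem}

An indicator is \emph{unramified at $p$} if it is fixed by all $\sigma_a$ with $a\equiv1$ modulo the $p'$-part of $|H|$. A $p$-th indicator is unramified at $p$ if and only if it is an integer.

\begin{Lem}\label{lem:expp}
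If all $p$-elements of $H$ have order at most $p$, then all indicators of $D(H)$ are unramified at $p$.
\end{Lem}
\begin{proof}
Let $a$ be as above, let $z$ commute with $g$, and let $z_p$ be the $p$-part of $z$, so that $z^a=zz_p^{a-1}$. There is nothing to prove if $z_p=1$. Suppose $z_p\neq1$. If $p\mid m$, every $m$-th power has order prime to $p$, so $N_m^H(g,z)=0=N_m^H(g,z^a)$. If $p\nmid m$, choose $b$ with $bm\equiv a-1\pmod p$. Then $x\mapsto xz_p^b$ is a bijection between the two sets being counted.
\end{proof}

\begin{Def}
We call $H$ \emph{balanced} if $N_p^H(g,z)=N_p^H(g,z^a)$ for all $g\in H$, all $p$-elements $z\in H$, and all $a$ prime to $p$.
\end{Def}

\begin{Lem}\label{lem:inherit}
\begin{enumerate}
\item If all $p$-th indicators of $D(H)$ are integers, then $C_H(s)$ is balanced for every $s\in H$ of order prime to $p$.
\item $H$ is balanced if and only if $O^{p'}(H)$ is.
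\item If $H$ is balanced, then so are its direct factors, and so is $H/Z$ for every central subgroup $Z$ of order prime to $p$.
\end{enumerate}
\end{Lem}
\begin{proof}
We use repeatedly that a $p$-th root of a $p$-element is a $p$-element.

(1) Let $g,z\in C_H(s)$, with $z$ a $p$-element. The $p$-th roots of $zs^p$ in $H$ are the elements $xs$ with $x\in C_H(s)$ and $x^p=z$. Hence $N_p^H(g,zs^p)=N_p^{C_H(s)}(g,z)$. Apply Lemma \ref{lem:galois} with $a\equiv1$ modulo the $p'$-part of $|H|$.

(2) If $x^p=(gx)^p$ is a $p$-element, then $x$ and $g$ lie in $O^{p'}(H)$.

(3) For a product $H_1\times H_2$ we have
\[
N_p^{H_1\times H_2}((g,1),(z,1))=N_p^{H_1}(g,z)\cdot\#\{x\in H_2\mid x^p=1\}.
\]
Every $p$-element of $H/Z$ lifts to a unique $p$-element of $H$. Therefore $N_p^{H/Z}(gZ,zZ)=\sum_{c\in Z}N_p^H(gc,z)$ for a $p$-element $z$.
\end{proof}

The next lemma is the identity behind Schauenburg's criterion \cite{Sch16}, applied to a monomial character.

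\begin{Lem}\label{lem:crit}
Let $z\in H$ and $V\subset C=C_H(z)$. Let $\psi$ be a linear character of $V$ such that $\eta=\Ind_V^C\psi$ is irreducible. Then
\[
\sum_{g\in C}N_p^H(g,z)\eta(g)=[C:V]\,\Bigl|\sum_{x\in V,\ x^p=z}\psi(x)\Bigr|^2 .
\]
\end{Lem}
\begin{proof}
The set $X$ of $p$-th roots of $z$ is a union of conjugacy classes of $C$. Put $\eta(X)=\sum_{x\in X}\eta(x)$. By Schur's lemma the left side is
\[
\sum_{x,y\in X}\eta(yx\inv)=|\eta(X)|^2/\eta(1).
\]
Frobenius reciprocity gives $\eta(X)=[C:V]\sum_{x\in X\cap V}\psi(x)$, and $\eta(1)=[C:V]$.
\end{proof}

\subsection{Groups of Lie type}\label{sec:lie}

We refer to \cite{Car,MT} for background. Let $\bG$ be a simple algebraic group of adjoint type over $\ol\F_p$, with a Frobenius map $F$ defining an $\F_q$-structure. Put $G=\bG^F$ and $S=O^{p'}(G)$. As $p\geq5$, the groups $S$ are precisely the finite simple groups of Lie type in characteristic $p$.

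Fix an $F$-stable Borel subgroup $\bB=\bT\bU$ with $F$-stable maximal torus $\bT$. Let $\Pi$ be the set of simple roots, numbered as in Bourbaki, and let $\tau$ be the permutation of $\Pi$ induced by $F$. The highest root is $\theta=\sum_{\alpha\in\Pi}n_\alpha\alpha$, and the Coxeter number is $h=1+\sum n_\alpha$. We parametrize root subgroups $\bU_\beta$ by maps $u_\beta$ so that $F(u_\alpha(y))=u_{\tau\alpha}(y^q)$ for $\alpha\in\Pi$, and $F(u_\theta(y))=u_\theta(y^q)$.

\begin{Def}
We call $\bG$ \emph{critical} in the following cases, and attach to it a subset $I\subset\Pi$:
\begin{enumerate}
\item[(a)] $h=p+1$, with $I=\emptyset$;
\item[(b)] $\bG=E_7$ and $p=13$, with $I=\{\alpha_4\}$;
\item[(c)] $\bG=E_8$ and $p=23$, with $I=\{\alpha_4\}$;
\item[(d)] $\bG=E_8$ and $p=19$, with $I=\{\alpha_4,\alpha_6\}$.
\end{enumerate}
\end{Def}

Suppose $\bG$ is critical. The \emph{degree} of a root is the sum of its coefficients at the simple roots outside $I$. The highest roots of $E_7$ and $E_8$ have coefficients $(2,2,3,4,3,2,1)$ and $(2,3,4,6,5,4,3,2)$, so $\deg\theta=p$ in every case. Since $\theta$ is orthogonal to $I$, it is the only root of degree $p$.

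Let $\bQ=\bL\bV$ be the standard parabolic subgroup whose Levi factor $\bL$ has simple roots $I$. Let $\bV_k$ be the product of the root subgroups of degree at least $k$. Then $\bV_1=\bV$, $\bV_p=\bU_\theta$, and $[\bV_k,\bV_l]\subset\bV_{k+l}$. We write $V=\bV^F$ and $V_2=\bV_2^F$.

The prime $p$ is good for $\bG$, and $\bQ$ is distinguished: its Richardson class is the regular class, $E_7(a_1)$, $E_8(a_1)$ or $E_8(a_2)$, respectively \cite[Ch.~5]{Car}. Testerman's order formula \cite{Tes} states that, in good characteristic, the order of a Richardson element of a distinguished parabolic subgroup is the least power of $p$ exceeding $\deg\theta$. Hence $\bV$ contains elements of order $p^2$.

The quotient $\bM=\bV/\bV_2$ is an $\bL$-module with a dense orbit. It is the direct sum of irreducible modules $\bM_\alpha$ with lowest weights $\alpha\in\Pi\setminus I$ \cite{ABS}. If $\alpha$ is not adjacent to $I$, then $\bM_\alpha$ is a line, with coordinate $y_\alpha$. The other summands are as follows, as modules over $[\bL,\bL]$. Here $W$ and $W'$ are the natural modules of the factors of type $A_1$ belonging to $\alpha_4$ and $\alpha_6$.
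\begin{itemize}
\item In cases (b) and (c), the summands for $\alpha_2,\alpha_3,\alpha_5$ are copies of $W$, with components $v_2,v_3,v_5$.
\item In case (d), the summands for $\alpha_2,\alpha_3,\alpha_5,\alpha_7$ are $W$, $W$, $\Hom(W',W)$ and $W'$, with components $v_2,v_3,A,w$.
\end{itemize}
We identify $W$ and $W'$ with $\ol\F_p^{\,2}$ over $\F_q$, and write $\Delta$ for the determinant of two vectors.

\section{Some induced characters}\label{sec:induced}

In this section and the next, $\bG$ is critical. Define a polynomial $f$ on $\bM$ in the four cases by
\begin{align*}
\text{(a)}\quad f&=\textstyle\prod_{\alpha\in\Pi}y_\alpha^{n_\alpha},\\
\text{(b)}\quad f&=y_1^2y_6^2y_7\,\Delta(v_2,v_3)\Delta(v_2,v_5)\Delta(v_3,v_5)^2,\\
\text{(c)}\quad f&=y_1^2y_6^4y_7^3y_8^2\,\Delta(v_2,v_3)\Delta(v_2,v_5)^2\Delta(v_3,v_5)^3,\\
\text{(d)}\quad f&=y_1^2y_8^2\det(A)\,\Delta(v_2,v_3)^2\Delta(v_2,Aw)\Delta(v_3,Aw)^2 .
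\end{align*}
It is invariant under $[\bL,\bL]$ and homogeneous of degree $n_\alpha$ on $\bM_\alpha$. Therefore $f(lv)=\theta(l)f(v)$ for $l\in\bL$, where $\theta$ is extended to a character of $\bL$.

\begin{Lem}\label{lem:power}
There is $c_0\in\F_q^\times$ such that $x^p=u_\theta(c_0f(\bar x))$ for all $x\in\bV$, where $\bar x$ is the image of $x$ in $\bM$.
\end{Lem}
\begin{proof}
We use three facts from \cite[III.10]{Hup}. A finite $p$-group of class less than $p$ is regular. A regular $p$-group generated by elements of order $p$ has exponent $p$. In a regular $p$-group whose commutator subgroup has exponent $p$, one has $(xy)^p=x^py^p$. These facts apply here because $\bV$ is locally finite.

The groups $\bV/\bV_p$ and $\bV_2$ have class less than $p$ and are generated by root elements, so they have exponent $p$. In particular $x^p\in\bU_\theta$. For $x\in\bV$ and $y\in\bV_2$, the $k$-th term of the lower central series of $\langle x,y\rangle$ lies in $\bV_{k+1}$ for $k\geq2$. So this group has class less than $p$, its commutator subgroup has exponent $p$, and $(xy)^p=x^p$.

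It follows that $x^p=u_\theta(f_1(\bar x))$ for a polynomial $f_1$ defined over $\F_q$ and satisfying $f_1(lv)=\theta(l)f_1(v)$. Since $\bL$ has a dense orbit on $\bM$, the polynomial $f_1$ is a scalar multiple of $f$. It is nonzero because $\bV$ has elements of order $p^2$.
\end{proof}

The dual module $\bM^*$ has the same shape as $\bM$. The same formulas therefore define a polynomial $f^*$ on $\bM^*$ with $f^*(l\xi)=\theta(l)\inv f^*(\xi)$. Call $\xi\in\bM^*$ \emph{generic} if $f^*(\xi)\neq0$. This means that the components of $\xi$ on the lines are nonzero, and in addition:
\begin{itemize}
\item in cases (b) and (c), the components $\xi_2,\xi_3,\xi_5\in W^*$ are pairwise independent;
\item in case (d), the component $B\in\Hom(W,W')$, which pairs with $A$ by $\tr(BA)$, is invertible, and $\xi_2,\xi_3,\xi_7\circ B\in W^*$ are pairwise independent.
\end{itemize}
The \emph{support} of $\xi$ is the set of roots of degree one on whose root space $\xi$ is nonzero.

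\begin{Lem}\label{lem:stable}
Let $\xi$ be generic.
\begin{enumerate}
\item The stabilizer of $\xi$ in $\bL$ is trivial.
\item Let $\mu$ be a cocharacter of $\bT$ with $\langle\theta,\mu\rangle=0$ and $\langle\beta,\mu\rangle\leq0$ for all $\beta$ in the support of $\xi$. Then $\mu=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $l$ fix $\xi$. In cases (b), (c) and (d), it fixes three distinct points of the projective line $\mathbb P(W^*)$, so it acts trivially on that line. In case (d) it then acts trivially on $\mathbb P(W')$ too, since $B$ is invertible. Thus $l$ is central in $\bL$ in all cases. So $l\in\bT$, the roots in $I$ are trivial on $l$, and $l$ acts on $\bM_\alpha$ by the scalar $\alpha(l)$. All components of $\xi$ are nonzero, so every simple root is trivial on $l$. As $\bG$ is adjoint, $l=1$.

(2) The limit $\xi_0=\lim_{t\to0}\mu(t)\xi$ exists and is fixed by $\mu$. Since $\langle\theta,\mu\rangle=0$, we have $f^*(\xi_0)=f^*(\xi)\neq0$. Apply (1) to $\xi_0$.
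\end{proof}

Let $\zeta=e^{2\pi i/p}$ and $\psi_0(y)=\zeta^{\operatorname{Tr}_{\F_q/\F_p}(y)}$. Every $F$-fixed $\xi\in\bM^*$ defines a linear character $\psi_\xi(x)=\psi_0(\langle\xi,\bar x\rangle)$ of $V$, which determines $\xi$. For $t\in\F_q^\times$ put $z(t)=u_\theta(t)$. This element is central in $V$.

\begin{Prop}\label{prop:irr}
Let $\xi$ be generic and $F$-fixed, and let $C=C_G(z(t))$. Then $\Ind_V^C\psi_\xi$ is irreducible.
\end{Prop}
\begin{proof}
Let $c\in C$ satisfy $\psi_\xi(cxc\inv)=\psi_\xi(x)$ for all $x\in V\cap c\inv Vc$. By Mackey's criterion it is enough to show that $c\in V$.

Write $c=b_1nb_2$ with $b_1,b_2\in\bB^F$ and $n\in N_{\bG}(\bT)^F$, and let $\omega$ be the image of $n$ in the Weyl group. The group $\bB$ normalizes $\bU_\theta$, and $c$ centralizes $z(t)$. Hence $\omega\theta=\theta$. The group $\bB^F$ also normalizes $V$ and preserves genericity. So there are generic $F$-fixed $\xi',\xi''$ with
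\[
\psi_{\xi''}(nxn\inv)=\psi_{\xi'}(x)\qquad\text{for all }x\in V\cap n\inv Vn .
\]

Let $\beta$ belong to the support of $\xi'$, and let $X$ be the group of $F$-fixed points in the product of the root subgroups over the $\tau$-orbit of $\beta$. These root subgroups commute with each other. Indeed, twisting occurs only in case (a), where the orbit consists of simple roots, and the type $A_p$ has odd rank. The character $\psi_{\xi'}$ is nontrivial on $X$. If $\deg\omega\beta\geq2$, then $nXn\inv\subset V_2$, and $\psi_{\xi''}$ is trivial on $V_2$. This contradicts the displayed identity. Hence $\deg\omega\beta\leq1=\deg\beta$.

Let $\gamma$ be the dominant cocharacter with $\langle\beta,\gamma\rangle=\deg\beta$ for all roots $\beta$. We have shown that Lemma \ref{lem:stable}(2) applies to $\xi'$ and $\mu=\omega\inv\gamma-\gamma$. So $\omega$ fixes $\gamma$, which means that $n\in\bL$. Thus $c=vl$ with $v\in V$ and $l\in\bL^F$. Now $c$ normalizes $V$ and fixes $\psi_\xi$, so $l$ fixes $\xi$. By Lemma \ref{lem:stable}(1), $l=1$.
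\end{proof}

\section{An indicator formula in terms of Kloosterman sums}\label{sec:formula}

For a character $\chi$ of $\F_q^\times$, let $\gs(\chi)=\sum_{y\in\F_q^\times}\chi(y)\psi_0(y)$ be its Gauss sum. We put $\chi(0)=0$ for all $\chi$, including the trivial character.

\begin{Def}
For a tuple $\mathbf m=(m_1,\dots,m_r)$ of positive integers and $t\in\F_q^\times$, put
\[
K_{\mathbf m}(t)=\sum_{\substack{y\in(\F_q^\times)^r\\ y_1^{m_1}\cdots y_r^{m_r}=t}}\psi_0(y_1+\dots+y_r).
\]
\end{Def}

This function is determined by the identities
\begin{equation}\label{eq:mellin}
\sum_{t\in\F_q^\times}K_{\mathbf m}(t)\chi(t)=\prod_i\gs(\chi^{m_i}).
\end{equation}
To a critical group we attach the tuple $\mathbf m$ in the following table, where $2^{[k]}$ denotes $k$ entries equal to $2$. In case (a) it is the list of the $n_\alpha$. In all cases $\sum m_i=p$.
\[
\begin{array}{l|c|l}
\text{type}&p&\mathbf m\\\hline
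A_p&\text{any}&(1^{[p]})\\
B_{(p+1)/2},\ C_{(p+1)/2}&\text{any}&(1,2^{[(p-1)/2]})\\
D_{(p+3)/2}&\text{any}&(1,1,1,2^{[(p-3)/2]})\\
G_2&5&(2,3)\\
F_4&11&(2,2,3,4)\\
E_6&11&(1,1,2,2,2,3)\\
E_7&13&(1,1,1,2,2,2,4)\\
E_7&17&(1,2,2,2,3,3,4)\\
E_8&19&(1,1,2,2,2,2,4,5)\\
E_8&23&(1,2,2,2,3,3,4,6)\\
E_8&29&(2,2,3,3,4,4,5,6)
\end{array}
\]

In cases (b), (c) and (d) we need to evaluate a character sum over a prehomogeneous vector space. Such sums are studied in general in \cite{DG}; the one we need can be computed directly.

\begin{Lem}\label{lem:three}
Let $e_1^*,e_2^*$ be the coordinate forms on $\F_q^2$, and let $\chi_1,\chi_2,\chi_3$ be arbitrary characters of $\F_q^\times$. Then
\begin{multline*}
\sum_{a,b,c\in\F_q^2}\chi_1(\Delta(c,b))\chi_2(\Delta(a,c))\chi_3(\Delta(a,b))\,
\psi_0\bigl(e_1^*(a+c)+e_2^*(b+c)\bigr)\\
=q\,\gs(\chi_1)\gs(\chi_2)\gs(\chi_3)\gs(\chi_1\chi_2\chi_3).
\end{multline*}
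\end{Lem}
\begin{proof}
We first claim that for any $\chi$ and any nonzero $2\times2$ matrix $D$ of determinant $d$,
\begin{equation}\label{eq:gl2}
\sum_{Y\in\mathrm{GL}_2(\F_q)}\chi(\det Y)\psi_0(\tr DY)=q\,\gs(\chi)\sum_{u\in\F_q^\times}\chi(u)\psi_0(ud).
\end{equation}
Multiplying $D$ on both sides by elements of $\mathrm{SL}_2(\F_q)$, we may assume $D=\operatorname{diag}(d,1)$. Parametrize the matrices with $Y_{22}\neq0$ by $Y_{12}$, $Y_{21}$, $Y_{22}$ and $\det Y$. If $d\neq0$, these matrices contribute the right side of \eqref{eq:gl2}, and the matrices with $Y_{22}=0$ contribute zero. If $d=0$, the two contributions are $-q^2\sum_u\chi(u)$ and $q(q-1)\sum_u\chi(u)$. Their sum is again the right side, as $\gs(1)=-1$.

Now put $\chi=\chi_1\chi_2\chi_3$, let $Y$ have columns $a,b$, and write $c=ra+sb$. The summand of the lemma becomes
\[
\chi_1(r)\chi_2(s)\chi(\det Y)\psi_0(\tr DY),\qquad D=\begin{pmatrix}1+r&r\\s&1+s\end{pmatrix}.
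\]
Here $D\neq0$ and $\det D=1+r+s$. By \eqref{eq:gl2} the total is
\[
q\,\gs(\chi)\sum_{u,r,s\in\F_q^\times}\chi(u)\chi_1(r)\chi_2(s)\psi_0(u+ur+us).
\]
Taking $u,ur,us$ as new variables gives the claim.
\end{proof}

We fix the generic $F$-fixed element $\xi$ whose components on the lines are $1$, whose three linear forms on $W$ are $e_1^*$, $e_2^*$, $e_1^*+e_2^*$, and which has $B=1$ in case (d).

\begin{Lem}\label{lem:kloos}
There are signs $\epsilon,\epsilon'$ such that, for all $t\in\F_q^\times$,
\[
\sum_{v\in\bM^F,\ f(v)=t}\psi_0(\langle\xi,v\rangle)=\epsilon\,q^{|I|}K_{\mathbf m}(\epsilon't).
\]
\end{Lem}
\begin{proof}
By \eqref{eq:mellin} it suffices to show, for all $\chi$, that
\[
\sum_{v\in\bM^F}\chi(f(v))\psi_0(\langle\xi,v\rangle)=\epsilon\,\chi(\epsilon')\,q^{|I|}\prod_i\gs(\chi^{m_i}).
\]
The sign $\epsilon'$ accounts for the order of the arguments of $\Delta$, which we ignore from now on.

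In case (a) the sum factors over the $\tau$-orbits in $\Pi$. An orbit of length $k$ containing $\alpha$ contributes the Gauss sum over $\F_{q^k}$ of $\chi^{n_\alpha}$ composed with the norm. By the Hasse-Davenport relation \cite[Ch.~11]{BEW} this is $(-1)^{k-1}\gs(\chi^{n_\alpha})^k$.

In the other cases each line contributes $\gs(\chi^{n_\alpha})$. In cases (b) and (c), Lemma \ref{lem:three} evaluates the remaining factor as $q$ times the Gauss sums with exponents $(1,1,2,4)$ and $(1,2,3,6)$, respectively.

In case (d), fix $v_2,v_3$ and $w\neq0$, and complete $w$ to a basis. In this basis write $A=\left(\begin{smallmatrix}u&b\\c&e\end{smallmatrix}\right)$. The vector $Aw$ depends only on $u$ and $c$. The sum
\[
\sum_{b,e}\chi(ue-bc)\psi_0(u+e)
\]
vanishes if $c\neq0$, and equals $q\,\chi(u)\psi_0(u)\gs(\chi)$ if $c=0$. In the latter case $Aw=uw$. The factors $\Delta(v_2,Aw)\Delta(v_3,Aw)^2$ then contribute a further $\chi(u)^3$. So the sum over $A$ produces $q\,\gs(\chi)\gs(\chi^4)$ and replaces $Aw$ by $w$. Lemma \ref{lem:three} evaluates what remains as $q$ times the Gauss sums with exponents $(2,1,2,5)$.
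\end{proof}

\begin{Thm}\label{thm:formula}
Let $\bG$ be critical, with tuple $\mathbf m$. There is $c\in\F_q^\times$ with the following property. For $t\in\F_q^\times$, put $C=C_G(z(t))$ and $\eta=\Ind_V^C\psi_\xi$. Then
\[
\sum_{g\in C}\eta(g)\sum_{\chi}\nu_p(g,\chi)\ol{\chi(z(t))}=[C:V]\,|V_2|^2q^{2|I|}\,|K_{\mathbf m}(ct)|^2,
\]
where $\chi$ runs over the irreducible characters of $C_G(g)$.

In particular, if $G$ is balanced, then $|K_{\mathbf m}(at)|=|K_{\mathbf m}(t)|$ for all $t\in\F_q^\times$ and $a\in\F_p^\times$.
\end{Thm}
\begin{proof}
By \eqref{eq:inv} the inner sum is $N_p^G(g,z(t))$. By Proposition \ref{prop:irr} we may apply Lemma \ref{lem:crit}. Since $V/V_2=\bM^F$, Lemma \ref{lem:power} gives
\[
\sum_{x\in V,\ x^p=z(t)}\psi_\xi(x)=|V_2|\sum_{v\in\bM^F,\ c_0f(v)=t}\psi_0(\langle\xi,v\rangle),
\]
and Lemma \ref{lem:kloos} evaluates this. For the last assertion, note that $z(at)=z(t)^a$. Replacing $t$ by $at$ therefore changes neither $C$ nor $\eta$.
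\end{proof}

\section{Absolute values of Kloosterman sums}\label{sec:abs}

This section is devoted to the proof of the following fact.

\begin{Prop}\label{prop:abs}
Let $\mathbf m$ be one of the tuples in the table of Section \ref{sec:formula}, and let $q$ be any power of the corresponding prime $p$. Then there are $t\in\F_q^\times$ and $a\in\F_p^\times$ with $|K_{\mathbf m}(at)|\neq|K_{\mathbf m}(t)|$.
\end{Prop}

\subsection{A congruence}

Write $K=K_{\mathbf m}$. Fix a prime above $p$ in the field generated by $\zeta$ and the $(q-1)$-th roots of unity. Let $\omega$ now denote the Teichm\"uller character of $\F_q^\times$ for this prime. Congruences are taken in the localization at this prime, in which $\pi=\zeta-1$ is a uniformizer and $p$ has valuation $p-1$.

Since $\sum m_i=p$ is odd, $\ol{K(t)}=K(-t)$. Fourier inversion in \eqref{eq:mellin} then gives, for every integer $j$,
\begin{equation}\label{eq:Ej}
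\begin{aligned}
E_j&:=(q-1)\sum_{t\in\F_q^\times}|K(t)|^2\omega^{-j}(t)\\
&\phantom{:}=\sum_{s\bmod q-1}(-1)^s\prod_i\gs(\omega^{-m_is})\,\gs(\omega^{-m_i(j-s)}).
\end{aligned}
\end{equation}
The character $\omega^{-j}$ is nontrivial on $\F_p^\times$ when $p-1\nmid j$. So \emph{it suffices to find $j$, not divisible by $p-1$, with $E_j\neq0$.}

Let $[k]\in\{0,\dots,q-2\}$ be the residue of $k$ modulo $q-1$. Let $\sigma(k)$ be the sum of the digits of $[k]$ in base $p$, and let $\kappa(k)$ be the product of the factorials of these digits. Stickelberger's congruence \cite[Thm.~11.2.1]{BEW} states that
\begin{equation}\label{eq:stick}
\gs(\omega^{-k})\equiv-\pi^{\sigma(k)}/\kappa(k)\pmod{\pi^{\sigma(k)+1}}.
\end{equation}
We have $\sigma(k)+\sigma(l-k)\geq\sigma(l)$. Equality holds exactly when no digit of $[k]$ exceeds the corresponding digit of $[l]$. Together with Lucas' theorem on binomial coefficients, this gives in all cases
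\[
\gs(\omega^{-k})\gs(\omega^{-(l-k)})\equiv\frac{\pi^{\sigma(l)}}{\kappa(l)}\binom{[l]}{[k]}\pmod{\pi^{\sigma(l)+1}}.
\]
Inserting this into \eqref{eq:Ej}, we find that $E_j\neq0$ whenever $p$ does not divide the integer
\begin{equation}\label{eq:Aj}
A_j=\sum_{s\bmod q-1}(-1)^s\prod_i\binom{[m_ij]}{[m_is]}.
\end{equation}

Suppose $4<q-1$, and $2m_i<q-1$ for all $i$. If only $s=0,1,2$ contribute to $A_2$, then
\begin{equation}\label{eq:A2}
A_2=2-P,\qquad P=\prod_i\binom{2m_i}{m_i}.
\end{equation}
This is clearly so if some $m_i$ equals $1$. It is also so if both $2$ and $3$ occur in $\mathbf m$ and $q>13$. Indeed, a contributing $s$ has $[2s]\leq4$ and $[3s]\leq6$. Then $3[2s]-2[3s]$ is a multiple of $q-1$ of absolute value at most $12$, so it vanishes, and $s\equiv[3s]-[2s]\in\{0,1,2\}$.

\subsection{The types $D$, $E$ and $F$ for $p\geq7$}

In type $D$ we have $P=8\cdot6^{(p-3)/2}\equiv\pm4/3$. So $A_2$ is congruent to $2/3$ or $10/3$, and is prime to $p$.

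For the last seven rows of the table, in order, the residues of $P$ modulo $p$ are
\[
9,\quad10,\quad8,\quad7,\quad14,\quad4,\quad4 .
\]
None of them is $2$. This settles all these rows except $F_4$ with $q=11$, where \eqref{eq:A2} does not apply. In that case the contributing residues are $s=0,1,2,5,7$. The last two each contribute $-6$, so $A_2\equiv2-9-12\equiv3\pmod{11}$.

\subsection{The types $B$ and $C$ for $p\geq7$}

Let $\rho$ be the Legendre symbol modulo $p$. For $2s<p$ put
\[
e_s=\rho\bigl((2s)!/2^s\bigr)=\prod_{i=1}^s\rho(i(2i-1)).
\]
For $j\leq(p-3)/2$ we have $\binom{2j}{2s}^{(p-1)/2}\equiv e_je_se_{j-s}$, so
\[
e_jA_j\equiv\sum_{s=0}^j(-1)^s\binom js(e_se_{j-s}-1)\pmod p\qquad(j\geq1).
\]
Let $k\geq2$ be the least $i$ with $\rho(i(2i-1))=-1$, and let $j$ be the even number among $k$ and $k+1$. Assume for the moment that $k$ exists and $j\leq(p-3)/2$. If $j=k$, the right side is $-4$. If $j=k+1$, it is $4j$ or $4j-4$. In either case $p\nmid A_j$.

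It remains to bound $j$. If $\rho(6)=-1$, then $j=2$; this covers $p=7,11,13,17$. So let $p\geq19$ and $\rho(2)=\rho(3)$. If both equal $-1$, then $\rho(3\cdot5)\rho(5\cdot9)=-1$, so $k\leq5$ and $j\leq6$. If both equal $1$, let $\ell$ be the least positive nonresidue, an odd prime with $\ell\leq(p+1)/2$. Then $i=(\ell+1)/2$ has $\rho(i(2i-1))=-1$. So $j\leq(\ell+3)/2\leq(p-3)/2$.

\subsection{The types $B$, $C$, $D$ and $G$ for $p=5$}

The tuples are $(1,2,2)$, $(1,1,1,2)$ and $(2,3)$. We need $j\equiv2\pmod4$.

If $q$ is an odd power of $5$, take $j=(q-1)/2$. Then $[2j]=0$, so only $s=0$ and $s=j$ contribute to \eqref{eq:Aj}, and $A_j=2$.

Let $q$ be an even power of $5$. By \eqref{eq:A2}, $A_2=-46$ for $(1,1,1,2)$, and $A_2=-118$ for $(2,3)$. For $(1,2,2)$ take $j=(q+3)/2$, whose digits are $4,2,\dots,2$, beginning with the lowest. Then $[2j]=4$. The contributing residues are $s=0,1,2$ and their images under $s\mapsto j-s$, which contribute equally. Thus
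\[
A_j\equiv2\sum_{s=0}^2(-1)^s\binom4s\binom4{2s}^2=-274\not\equiv0\pmod5 .
\]

\subsection{Type $A$}

Here $A_j$ is divisible by $p$ for small $j>0$, and we need more precision. Let $2\leq j\leq p-3$. The terms of \eqref{eq:Ej} are
\[
(-1)^s\bigl(\gs(\omega^{-s})\gs(\omega^{-(j-s)})\bigr)^p .
\]
Those with $s\notin\{0,\dots,j\}$ are divisible by $\pi^{p(j+1)}$. For the others we use \eqref{eq:stick} and the congruence $(1+\pi u)^p\equiv1\pmod{\pi^p}$. This gives
\[
E_j\equiv\frac{\pi^{pj}}{j!^p}B_j\pmod{\pi^{pj+p}},\qquad B_j=\sum_{s=0}^j(-1)^s\binom js^p .
\]
Since $p$ has valuation $p-1$, we have $E_j\neq0$ unless $p^2\mid B_j$.

Let $\varphi(a)=(a^{p-1}-1)/p\bmod p$ be the Fermat quotient. It satisfies $\varphi(ab)=\varphi(a)+\varphi(b)$ and $a^p\equiv a+pa\varphi(a)\pmod{p^2}$. Hence $p\mid B_j$ and
\[
B_j/p\equiv\sum_{s=0}^j(-1)^s\binom js\varphi\left(\binom js\right)\pmod p .
\]
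As $\varphi(p-1)=1$, there is a least prime $\ell$ with $\varphi(\ell)\neq0$, and $\ell\leq(p-1)/2$.

If $\ell=2$, then $B_2/p\equiv-2\varphi(2)\neq0$. If $\ell$ is odd, then $p\geq7$, and we take $j=\ell+1\leq p-3$. All prime factors of $\binom js$ are at most $\ell$. The prime $\ell$ divides $\binom js$ exactly once if $2\leq s\leq j-2$, and not at all otherwise. Therefore
\[
B_j/p\equiv\varphi(\ell)\sum_{s=2}^{j-2}(-1)^s\binom js=2\ell\,\varphi(\ell)\neq0 .
\]
This completes the proof of Proposition \ref{prop:abs}.\qed

\begin{Rem}
For $\mathbf m=(1,1,1,1,1)$ and $q=5$, the case relevant to $\mathrm{PSL}_6(5)$ and $\mathrm{PSU}_6(5)$, formula \eqref{eq:Ej} gives $E_0=9376$ and $E_2=2000\sqrt5$. Hence $|K(\pm1)|^2=586+125\sqrt5$ and $|K(\pm2)|^2=586-125\sqrt5$.
\end{Rem}

\section{Indicators of doubles of simple groups}\label{sec:simple}

Theorem \ref{thm:formula}, Proposition \ref{prop:abs} and Lemma \ref{lem:inherit}(2) give:

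\begin{Cor}\label{cor:critical}
If $\bG$ is critical, then $S=O^{p'}(\bG^F)$ is not balanced.\qed
\end{Cor}

We call such a simple group $S$ critical as well. Every simple group with $h>p$ has a critical group inside a centralizer, in the following sense.

\begin{Lem}\label{lem:reduce}
Let $S$ be a finite simple group of Lie type in characteristic $p$ with $h>p$. Then there is $\bar s\in S$, of order prime to $p$, such that $H=O^{p'}(C_S(\bar s))$ has center of order prime to $p$, and $H/Z(H)$ has a critical simple group as a direct factor.
\end{Lem}
\begin{proof}
If $S$ is critical, take $\bar s=1$. Otherwise write $S=\tilde S/Z$. Here $\tilde S$ is the group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ in the classical types, and the simply connected group in the exceptional types. The central subgroup $Z$ has order prime to $p$.

Let $s\in\tilde S$ be semisimple, with image $\bar s$. A $p$-element of $\tilde S$ that centralizes $s$ modulo $Z$ centralizes $s$. So $H$ is the image of $O^{p'}(C_{\tilde S}(s))$. The latter is a central product of quasisimple groups of Lie type in characteristic $p$, with centers of order prime to $p$. They correspond to the $F$-orbits of simple factors of the connected centralizer of $s$ in the algebraic group. It is therefore enough to find $s$ whose connected centralizer has an $F$-stable simple factor with Coxeter number $p+1$.

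\emph{Classical types.} Decompose the natural module as $E_0\oplus E_1$, orthogonally if there is a form. Take $\dim E_0=p+1$ in the linear, unitary and symplectic cases, $p+2$ in the odd orthogonal case, and $p+3$ in the even orthogonal case. This is possible because $h>p$, and $E_1\neq0$ because $S$ is not critical. The classical group on $E_0$ has Coxeter number $p+1$. So we need a semisimple $s$ having $E_0$ as a full eigenspace and preserving $E_1$.

In the symplectic case take $s=1\oplus(-1)$. In the orthogonal cases, write $E_1$ as an orthogonal sum of planes. Let $s$ be trivial on $E_0$, and let it act on each plane by a nontrivial element of $\Omega_2^\pm(q)$, a cyclic group of order $(q\mp1)/2\geq2$.

In the linear and unitary cases we use diagonal matrices with entries in a cyclic group of order $q-1$ or $q+1$, respectively. If $\dim E_1\geq2$, take $s=1\oplus s'$, where $s'$ has determinant $1$ and no entry equal to $1$. If $\dim E_1=1$, take $s=\lambda\oplus\lambda^{-(p+1)}$ for a generator $\lambda$. The two eigenvalues differ, since neither $q-1$ nor $q+1$ divides $p+2$.

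\emph{Exceptional types.} The groups $G_2(q)$ and ${}^3D_4(q)$ with $h>p$ have $p=5$ and are critical. The other noncritical cases are listed below, with the type of the centralizer of a suitable $s$ in the simply connected algebraic group. The required factor is written first.
\[
\begin{array}{l|c|c|l}
\text{type}&p&s&\text{centralizer}\\\hline
F_4&5&\text{order }2&C_3A_1\\
F_4&7&\text{order }2&B_4\\
E_6,\ {}^2E_6&5&\text{order }2&A_5A_1\\
E_6,\ {}^2E_6&7&\text{order }2&D_5T_1\\
E_7&5&\text{order }3&A_5A_2\\
E_7&7&(2\varpi_6^\vee)(\lambda)&D_5A_1T_1\\
E_7&11&(2\varpi_7^\vee)(\lambda)&E_6T_1\\
E_8&5&\text{order }6&A_5A_2A_1\\
E_8&7&\text{order }4&A_7A_1\\
E_8&11&\text{order }3&E_6A_2\\
E_8&13&\text{order }2&D_8\\
E_8&17&\text{order }2&E_7A_1
\end{array}
\]
Here $\varpi_i^\vee$ is a fundamental coweight and $\lambda$ generates $\F_q^\times$. The two elements involving $\lambda$ are $F$-fixed. Their centralizers are the indicated Levi subgroups, since $\lambda^2\neq1$ and $\lambda^4\neq1$.

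The other entries are the standard ones read off from the extended Dynkin diagram (see \cite[Ch.~13, 14]{MT}). Their conjugacy classes are $F$-stable. In type $E_6$ this holds because the two classes of involutions have centralizers of different types. In types $F_4$, $E_7$ and $E_8$ it holds because $s^q=s^{\pm1}$ and $-1$ belongs to the Weyl group. By Lang's theorem each class contains an $F$-fixed element. The first factor of its centralizer is the only one of its type, so it is $F$-stable.
\end{proof}

\begin{Thm}\label{thm:main}
Let $S$ be a finite simple group of Lie type in characteristic $p\geq5$, and let $h$ be the Coxeter number of the root system of the ambient algebraic group. The following are equivalent.
\begin{enumerate}
\item All higher Frobenius-Schur indicators of $D(S)$ are unramified at $p$.
\item All $p$-th Frobenius-Schur indicators of $D(S)$ are integers.
\item $p\geq h$.
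\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (1) implies (2).

Assume (2), and suppose $h>p$. Take $\bar s$ and $H$ as in Lemma \ref{lem:reduce}. By Lemma \ref{lem:inherit}, the groups $C_S(\bar s)$, $H$ and $H/Z(H)$ are balanced, and so is every direct factor of the last one. This contradicts Corollary \ref{cor:critical}. So (2) implies (3).

Assume (3). The group $\bU$ has class at most $h-1<p$ and is generated by elements of order $p$. As in the proof of Lemma \ref{lem:power}, it has exponent $p$. It contains a Sylow $p$-subgroup of $S$, so Lemma \ref{lem:expp} gives (1).
\end{proof}

\begin{Cor}
Let $q$ be a power of a prime $p\geq5$. None of the following simple groups is FSZ:
\begin{itemize}
\item $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$ and $\mathrm{PSp}_n(q)$ for $n\geq p+1$;
\item $\mathrm P\Omega_n^{\epsilon}(q)$ for $n\geq p+2$;
\item $G_2(q)$ and ${}^3D_4(q)$ for $p=5$;
\item $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ for $p\leq11$;
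\item $E_7(q)$ for $p\leq17$, and $E_8(q)$ for $p\leq29$.
\end{itemize}
In particular, a simple FSZ group of Lie type in characteristic $p\geq5$ has rank less than $p$.\qed
\end{Cor}

\begin{Rem}
Let $\bG$ be critical and $V\subset H\subset G$. The character induced from $\psi_\xi$ to $C_H(z(t))$ is irreducible, since its further induction to $C_G(z(t))$ is. So the proof of Theorem \ref{thm:formula} applies to $H$, and $D(H)$ has a $p$-th indicator that is not an integer. This covers the Sylow $p$-subgroups and all parabolic subgroups of $G$.
\end{Rem}

\end{document}
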